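\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[Dolgachev surfaces without 1- and 3-handles]{Dolgachev surfaces without 1- and 3-handles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Yasui constructed $4$-manifolds without $1$-handles that share the homeomorphism type and the Seiberg-Witten invariant of $E(1)_{2,3}$ or $E(1)_{2,5}$. One of them also has no $3$-handles. We give a short proof of his theorem, with no Kirby diagram and no gauge theory, by cutting the elliptic surface itself into two halves. Each half is a thickened knot exterior with six $2$-handles attached, and its $1$-handles cancel directly. The argument removes all $1$- and $3$-handles from $E(1)_K$ whenever the knot $K$ has bridge number at most four.
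\end{abstract}

\maketitle

\section{Introduction}
Problem 4.18 of Kirby's list \cite{Ki} asks whether every simply connected closed smooth $4$-manifold can be built without $1$-handles, or even without $1$- and $3$-handles. Harer, Kas and Kirby \cite{HKK} proposed the Dolgachev surface $E(1)_{2,3}$ as a counterexample. In response, Yasui proved the following theorem by rational blow-downs, Kirby calculus and a computation of Seiberg-Witten invariants.

\begin{theorem}[{Yasui \cite[Theorem 1.1]{Y1}}]\label{main}
{\normalfont(1)} For each $q\in\{3,5\}$ there is a smooth $4$-manifold $E_q$, homeomorphic to $E(1)_{2,q}$ and with the same Seiberg-Witten invariant, which is built from one $0$-handle, twelve $2$-handles, two $3$-handles and one $4$-handle.

{\normalfont(2)} There is a smooth $4$-manifold $E_3'$, homeomorphic to $E(1)_{2,3}$ and with the same Seiberg-Witten invariant, which is built from one $0$-handle, ten $2$-handles and one $4$-handle.
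\end{theorem}

Our aim is a simple proof. We show that the elliptic surfaces themselves have these decompositions, so that there are no invariants to compare. Write $E(1)_K$ for the result of knot surgery along a regular fiber of $E(1)$ with a knot $K$.

\begin{theorem}\label{strong}
If $K\subset\mathbf{S}^3$ is a knot of bridge number at most four, then
\begin{equation*}
E(1)_K=\text{one $0$-handle}\cup\text{ten $2$-handles}\cup\text{one $4$-handle}.
\end{equation*}
The same holds for $E(1)_{p,q}$ whenever $p,q\geq2$ are coprime and $p\leq 4$.
\end{theorem}

Other proofs of Theorem~\ref{main} are known. Part (1) follows from Yasui \cite{Y2} and part (2) from Akbulut \cite{A}, who both disproved the Harer-Kas-Kirby conjecture by Kirby calculus. Monden-Yabuguchi \cite{MY} removed the $1$- and $3$-handles of $E(n)_K$ for the $(2,q)$-torus knots, which gives both parts. Lee-Yun \cite{LY} did the same for fibered two-bridge knots and Stallings knots. For $n=1$ and a fibered knot of genus $g$, these last two papers start from the explicit monodromy of a genus $2g$ Lefschetz fibration on $E(1)_K$. They cut the base in two, and follow the vanishing cycles through a sequence of handle slides to cancel $4g$ $1$-handles in each half. Tange \cite{T} removed the $1$-handles of $E(n)_K$, though not the $3$-handles, for bridge number at most $9n$.

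We borrow two ideas from this work. Splitting the manifold into two halves without $1$-handles comes from \cite{MY} and \cite{LY} (see also Baykur \cite{B}). Cancelling the $1$-handles of a bridge presentation against parallel vanishing cycles comes from \cite{T}, where it is traced back to work of Akbulut and Yasui.

What we add is a different splitting. The manifold $E(1)_K$ is the union of a fiber complement in $E(1)$ and $M\times\mathbf{S}^1$, where $M$ is the exterior of $K$, and the gluing map may be chosen freely. The circle factor is customarily glued to a curve in the elliptic fiber. We glue it to the boundary of the \emph{base}. Cutting the base in two then cuts $M\times\mathbf{S}^1$ into two copies of $M\times I$. For the knots needed in Theorem~\ref{main}, each copy has no $3$-handles and just two $1$-handles, and two vanishing cycles cancel these.

\section{Logarithmic transformation and knot surgery}
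This section fixes notation and recalls the textbook facts about $E(1)$ that we use. Our reference is Gompf-Stipsicz \cite[Chapters 3 and 8]{GS}.

Take an elliptic fibration on $E(1)$ with twelve nodal fibers. Let $\nu F$ be the preimage of a small disk of regular values, and put $W=E(1)-\operatorname{int}\nu F$. We obtain a Lefschetz fibration $\pi\colon W\to D$ over a disk, with $\partial W=T^2\times\mathbf{S}^1$ and $\mathbf{S}^1=\partial D$.

The monodromy factorization of $\pi$ is $(ab)^6$. Here $a$ and $b$ denote two circles in $T^2$ meeting once, as well as the Dehn twists along them. The braid relation $bab=aba$ is realized by two Hurwitz moves, and it turns $a(bab)ab$ into $aabaab$. Hence we can join the critical values by disjoint arcs $\gamma_1,\dots,\gamma_{12}$ to cyclically ordered points $\theta_1,\dots,\theta_{12}\in\partial D$ so that the vanishing cycle of $\gamma_j$ is $c_j\times\{\theta_j\}$, where
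\begin{equation}\label{cycles}
(c_1,\dots,c_6)=(c_7,\dots,c_{12})=(a,a,b,a,a,b).
\end{equation}
Recall also that enlarging a region of the base along an arc to a critical value changes its preimage by attaching a $2$-handle along the vanishing cycle (Kas \cite{Ka}, \cite[Section 8.2]{GS}).

The following classical symmetry of $W$ frees the choice of gluing. It has a short proof that involves no handles, which we recall in Remark~\ref{kummer}.

\begin{theorem}[{\cite[Theorem 8.3.11]{GS}, cf.~Matumoto \cite{M}}]\label{extend}
Every orientation-preserving diffeomorphism of $\partial W$ extends to a diffeomorphism of $W$.
\end{theorem}

\begin{definition}
For a knot $K\subset\mathbf{S}^3$ with exterior $M$, let
\begin{equation*}
E(1)_K=W\cup_\varphi(M\times\mathbf{S}^1),
\end{equation*}
oriented by $W$, where $\varphi\colon\partial M\times\mathbf{S}^1\to\partial W$ is any diffeomorphism.
\end{definition}

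Up to a reflection of the second factor of $M\times \mathbf{S}^1$, two choices of $\varphi$ differ by an orientation-preserving diffeomorphism of $\partial W$. So by Theorem~\ref{extend} the oriented diffeomorphism type of $E(1)_K$ does not depend on $\varphi$. In particular it is the knot surgery manifold of Fintushel-Stern \cite{FS1}.

A logarithmic transformation of multiplicity $p$ removes the preimage $T^2\times D^2$ of a disk of regular values, and reglues it so that $\{\mathrm{pt}\}\times\partial D^2$ projects to the boundary of that disk with degree $\pm p$. Two such transformations on $E(1)$, of multiplicities $p$ and $q$, give $E(1)_{p,q}$, whatever other choices are made (Gompf \cite{G1}, \cite[Sections 3.3 and 8.3]{GS}). The next lemma is well known (see \cite{FS2} and \cite{T}).

\begin{lemma}\label{torus}
Let $p,q\geq2$ be coprime, and let $K$ be the $(p,q)$-torus knot. Then $E(1)_{p,q}$ is diffeomorphic to $E(1)_K$.
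\end{lemma}
\begin{proof}
The knot $K$ is a free orbit of the circle action $t\cdot(z,w)=(t^pz,t^qw)$ on $\mathbf{S}^3$. Thus $M$ is Seifert fibered over a disk, with two exceptional fibers of multiplicities $p$ and $q$. In other words, $M$ arises from $\mathbf{S}^1\times D^2$ by regluing neighborhoods of two fibers so that their meridians project with degrees $p$ and $q$. Multiplying by a circle, we see that $M\times\mathbf{S}^1$ arises from $T^2\times D^2=\nu F$ by logarithmic transformations of multiplicities $p$ and $q$. Hence $E(1)_{p,q}=W\cup_\varphi(M\times\mathbf{S}^1)$ for some $\varphi$.
\end{proof}

\section{Construction}
We first split $E(1)_K$ in two, and then cancel the $1$-handles of each half. Throughout, $M$ is the exterior of $K$, $I$ is a closed interval, and corners are smoothed.

\begin{proposition}\label{split}
For every knot $K$, the manifold $E(1)_K$ is the union of two compact $4$-manifolds $Z_1$ and $Z_2$ along their common boundary, with the following property. Each $Z_i$ is obtained from $M\times I$ by attaching six $2$-handles along circles lying in six distinct tori $\partial M\times\{\theta\}$, $\theta\in\operatorname{int}I$, and four of these circles are meridians of $K$.
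\end{proposition}
\begin{proof}
Identify $\partial M$ with $T^2$ so that $a$ is a meridian of $K$. As the gluing map $\varphi$, take the resulting identification $\partial M\times\mathbf{S}^1=T^2\times\partial D$.

Cut $D$ into two disks $D_1\supset\gamma_1\cup\dots\cup\gamma_6$ and $D_2\supset\gamma_7\cup\dots\cup\gamma_{12}$ along a properly embedded arc that misses every $\gamma_j$. This cuts $\mathbf{S}^1$ into the two intervals $I_i=D_i\cap\partial D$, and it cuts $E(1)_K$ into the two pieces
\begin{equation*}
Z_i=(M\times I_i)\cup_{T^2\times I_i}\pi^{-1}(D_i)\qquad(i=1,2).
\end{equation*}
The preimage of a thin collar of $I_i$ in $D_i$ is $T^2\times[0,\varepsilon]\times I_i$. Its union with $M\times I_i$ is $(M\cup(\partial M\times[0,\varepsilon]))\times I_i$, which is again $M\times I_i$. The disk $D_i$ is a regular neighborhood of the union of this collar and six of the arcs $\gamma_j$. Each of these arcs adds a $2$-handle along $c_j\times\{\theta_j\}\subset\partial M\times I_i$. By \eqref{cycles}, four of the six circles $c_j$ are the meridian $a$.
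\end{proof}

We use the usual handle decomposition of $M$ coming from a bridge presentation.

\begin{lemma}\label{bridge}
If $K$ has a $k$-bridge presentation, then $M$ is obtained from a $3$-dimensional handlebody
\begin{equation*}
H=\text{one $0$-handle}\cup\text{$k$ $1$-handles}
\end{equation*}
by attaching $k-1$ $2$-handles. Moreover, there are meridians $\mu_1,\dots,\mu_k\subset\partial H\cap\partial M$ of $K$, disjoint from these $2$-handles, such that $\mu_i$ meets the cocore $\Delta_j$ of the $j$-th $1$-handle transversely in exactly $\delta_{ij}$ points.
\end{lemma}
\begin{proof}
Write $\mathbf{S}^3=B\cup B'$, where each of the two balls meets $K$ in $k$ trivial arcs. Put $H=M\cap B$. Disjoint bridge disks for the arcs in $B$ meet $H$ in disks $\Delta_1,\dots,\Delta_k$, and these cut $H$ into a ball. Let $\mu_i$ be the meridian at the midpoint of the $i$-th arc in $B$. It crosses $\partial\Delta_i$ once and misses the other $\Delta_j$.

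In $B'$ choose $k-1$ disjoint disks, missing $K$, which cut $B'$ into $k$ balls containing one unknotted arc each. Neighborhoods of these disks are $2$-handles attached to $H$ along $\partial B$, so they miss the $\mu_i$. The rest of $M$ consists of $k$ copies of the exterior of an unknotted arc in a ball. Each copy is a product $A\times[0,1]$, with $A$ an annulus, attached along $A\times\{0\}$. These collars can be absorbed by a diffeomorphism supported away from the $\mu_i$.
\end{proof}

\begin{proposition}\label{cancel}
If $K$ has a $k$-bridge presentation with $k\leq4$, then each of $Z_1$ and $Z_2$ is built from one $0$-handle and five $2$-handles.
\end{proposition}
\begin{proof}
Multiply the decomposition of Lemma~\ref{bridge} by $I$. Then $M\times I$ is $H\times I$ with $k-1$ $2$-handles attached, and $H\times I$ consists of one $0$-handle and $k$ $1$-handles with belt spheres $\partial(\Delta_j\times I)$.

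The six attaching circles of Proposition~\ref{split} lie in disjoint tori, so each can be isotoped within its own torus without meeting the others. All meridians of $K$ are isotopic in $\partial M$. We may therefore assume that $k$ of the circles are $\mu_1\times\{t_1\},\dots,\mu_k\times\{t_k\}$ for some $t_1,\dots,t_k\in\operatorname{int}I$.

These $k$ circles lie in $\partial(H\times I)$ and miss the $2$-handles of $M\times I$, so their $2$-handles can be attached first. The circle $\mu_i\times\{t_i\}$ meets the belt sphere $\partial(\Delta_j\times I)$ transversely in exactly $\delta_{ij}$ points. Hence, whatever their framings, these $k$ $2$-handles cancel the $k$ $1$-handles. There remain one $0$-handle and $(k-1)+(6-k)=5$ $2$-handles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Give $Z_1$ and $Z_2$ the decompositions of Proposition~\ref{cancel}, and turn $Z_2$ upside down. It then adds five $2$-handles and one $4$-handle to $Z_1$, which proves the first claim. The $(p,q)$-torus knot is the closure of a $p$-strand braid, so its bridge number is at most $p$. The second claim now follows from Lemma~\ref{torus}.
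\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $E_3'=E(1)_{2,3}$, and put $E_q=E(1)_{2,q}$ for $q=3,5$. In each case the identity map is a homeomorphism preserving the orientation, the homology orientation and the Seiberg-Witten invariant. Theorem~\ref{strong} gives the decomposition required in (2). For (1), apply Theorem~\ref{strong} to $E(1)_{2,q}$ and introduce two cancelling $2$-handle/$3$-handle pairs.
\end{proof}

\section{Further remarks}
\begin{remark}\label{kummer}
Theorem~\ref{extend} can be read off from the standard Kummer-type model of $E(1)$. We include the argument for convenience and claim no novelty for it.

In this model $E(1)$ is the quotient of $T^2\times\mathbf{CP}^1$ by $(x,w)\mapsto(-x,w^{-1})$, with its eight double points resolved, and $T^2\times\{0\}$ maps onto a regular fiber. Writing $w=\exp(t+2\pi i\theta)$ identifies $W$ with the resolution of
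\begin{equation*}
(T^3\times[-1,1])/\pm1,
\end{equation*}
and $\partial W$ with $T^3\times\{1\}$. An orientation-preserving diffeomorphism of $T^3$ is isotopic to some $L\in SL(3,\mathbf{Z})$ (Waldhausen \cite{Wa}), so it suffices to extend $L$.

The map $L\times\mathrm{id}$ commutes with $-1$ and permutes its eight fixed points. Choose a path in $GL^+(4,\mathbf{R})$ from the identity to $(L\oplus1)^{-1}$. In a small ball about each fixed point, multiply the linear vector fields generating this path by a radial cut-off function. The resulting time-one map $g$ commutes with $-1$, and $(L\times\mathrm{id})\circ g$ is a translation near each fixed point. Translations are holomorphic, so this map induces a diffeomorphism of the resolution $W$. It equals $L$ on $\partial W$.
\end{remark}

\begin{remark}
The Hurwitz moves leading to \eqref{cycles} matter only for bridge number four. The word $(ab)^6$ already puts three meridians in each half, and Theorem~\ref{main} needs only two. We have not found the cases $p=3,4$ of Theorem~\ref{strong} in the literature, apart from $E(1)_{3,2}$.
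\end{remark}

\begin{remark}
The contractible manifolds obtained from $M\times I$ by attaching a single $2$-handle along a meridian appear in Gompf's construction of infinite order corks \cite{G2}. By Proposition~\ref{split}, for an arbitrary knot $K$ the manifold $E(1)_K$ consists of two such manifolds and ten further $2$-handles. The bound on the bridge number enters only in Proposition~\ref{cancel}.
\end{remark}

\end{document}
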